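# A Short Proof of Verification-Preserving Inlining in Automatic Separation Logic Verifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automatic separation logic verifier may accept an annotated program and yet reject the result of inlining its calls and unrolling its loops, because its heuristics react to additional resources. Dardinier, Parthasarathy, and Müller gave a semantic condition that excludes this behavior. Their paper sketches the argument and leaves the proof to an Isabelle/HOL development.

In this paper, we give a complete proof that consists of three short lemmas and an induction. It covers calls, loops, arbitrary exhale heuristics, the bounded forms of monotonicity and framing, and the side condition of framing on variables. The idea is to take the frame that modular verification sets aside and never change it. The proof needs neither cancellativity nor positivity of the state model, and the extension to partial annotations follows as a direct instance.

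## 1 Introduction

Inlining lets a developer look for errors before writing contracts and loop invariants. The errors it reports are useful only if inlining is *verification-preserving*: whenever some annotation makes the original program verify, the inlined program must verify too. Automatic separation logic (SL) verifiers can violate this property. An inlined body sees all resources of its caller, and a heuristic may then choose differently than it did for the body in isolation.

Dardinier, Parthasarathy, and Müller [2] identified this problem and solved it with a *semantic condition*. Roughly, the code between calls must be monotonic in the available resources, and each inlined body, taken as a whole, must obey the frame rule. Both requirements are imposed only below a bound computed from the inlined program. Their main theorem states that this condition makes inlining verification-preserving.

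*Approach.* We read one state $f$, the frame, off the modular verification of each call or loop. We then show that the inlined code takes states containing the precondition and $f$ to states containing the postcondition and $f$. The frame is never enlarged, recomputed, or compared with another frame. As a result, calls and loops rest on the same lemmas, and these need very little algebra.

*Contributions and outline.*

- We describe two obstacles to a direct induction (Sect. 2) and show how a fixed frame avoids both (Sect. 3).
- We prove the main theorem of [2], including loops, from fewer assumptions on states (Sects. 4.1 and 4.2).
- We obtain the theorem on partial annotations without transferring the semantic condition from one program to another (Sect. 4.3).

Sect. 5 compares our proof with the original one.

## 2 The Problem

A modular verifier handles a call by *exhaling* (removing) the precondition, forgetting the values of the target variables, and *inhaling* (adding) the postcondition. What the caller keeps in the meantime is the *frame*. A loop is handled likewise, with the invariant in both roles. The argument in [2] maintains that the inlined program owns at least as much as the modular verifier. Maintaining this across calls and loops raises two difficulties.

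### 2.1 Surplus Resources

At a call, the state of the inlined program has the form $a\oplus f\oplus e$. Here $a$ is a state in which the callee was verified, $f$ is the frame, and $e$ is a surplus that modular verification has leaked. It is tempting to apply the frame rule with $f\oplus e$. However, $e$ may contain variables that the body modifies, so this need not be a legal frame. One would first have to take $e$ apart, or prove separately that inlined bodies are monotonic.

### 2.2 Loop Iterations

It is also tempting to execute one iteration of a loop and apply the induction hypothesis to the remaining loop. This fails in the presence of heuristics. Let $A$, $B$, $C$ be tokens, of which a state may hold any number, and consider

$$\mathbf{while}\ (x=0)\ \{\mathbf{exhale}\ A;\ \mathbf{inhale}\ C;\ x:=1\};\ \ \mathbf{assert}\ B$$

with invariant $(x=0 * A)\lor(x=1 * (B\lor C))$. Suppose that the heuristic prefers exhaling $B$ to exhaling $C$.

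The program verifies modularly in the state $(x=0,A,B)$, with frame $B$. One iteration leads to $(x=1,B,C)$. From there the verifier would exhale $B$, possibly get $C$ back, and fail the assertion. It fails in all smaller states as well, although every operation in the loop body obeys the frame rule.

## 3 The Proof: Key Ideas

*Give the surplus to the body.* We bracket the state at a call as $(a\oplus e)\oplus f$. The induction hypothesis for the body already tolerates additional resources, so it applies to $a\oplus e$. The frame rule is then needed only for $f$, from which the verifier has already removed the modified variables.

*Keep one frame for the whole loop.* We consult the heuristic once, on entry. The property "the state contains the invariant and $f$" is then an ordinary loop invariant of the unrolled code. In the example, $f$ holds $B$ throughout.

*Compare preconditions.* We state the induction hypothesis as one inclusion between weakest preconditions. It accounts for safety and for final states at once.

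## 4 Verification-Preserving Inlining

The language, the inlining function, and the semantic condition are those of [2], in the version with loops from its Apps. A and B. We use no lemma or theorem of that paper.

### 4.1 State Model and Verification Language

*State model.* States form a partial commutative monoid $(\Sigma,\oplus,u)$. A formula that mentions a sum asserts that the sum is defined. We write $\varphi\preceq\psi$ if $\psi=\varphi\oplus e$ for some $e$. For sets of states, $X\oplus Y$ is the set of all defined sums, and ${\uparrow}X$ and ${\downarrow}X$ are the upward and downward closures of $X$. A state $p$ is *pure* if $p\oplus p=p$.

Each state $\varphi$ has a set $\sigma(\varphi)$ of declared variables and a core $|\varphi|$. Removing a finite set $V$ of variables from $\varphi$ gives $\varphi\setminus V$. We need only the following properties.

- **(A1)** $\sigma(u)=\varnothing$ and $\sigma(\varphi\oplus\psi)=\sigma(\varphi)\cup\sigma(\psi)$.
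- **(A2)** $|\varphi|$ is pure, $|\varphi|\preceq\varphi$, and $\sigma(|\varphi|)=\sigma(\varphi)$.
- **(A3)** $\varphi\setminus V\preceq\varphi$ and $\sigma(\varphi\setminus V)=\sigma(\varphi)\setminus V$. If $\varphi$ is pure, so is $\varphi\setminus V$.
- **(A4)** If $x\in\sigma(\varphi)$, then $\sigma(d)=\{x\}$ for some $d\preceq\varphi$.
- **(A5)** If $p$ is pure, $p\oplus\varphi$ is defined, and $\sigma(p)\subseteq\sigma(\varphi)$, then $p\preceq\varphi$.

Every state model of [2, App. A] has these properties. (A1) and (A2) follow from the definition of the core and Axioms 3 and 6a, while (A4) and (A5) are Axioms 6b and 6c. The state $\varphi\setminus V$ is called $\overline h_V(\varphi)$ there. The text describes it as $\varphi$ without the variables $V$, whereas the displayed formula keeps only the pure part of that state. (A3) holds under both readings.

We write $h(V)$ for the set of pure states $p$ with $\sigma(p)=V$.

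*Language and semantics.* An assertion is a map $A:\Sigma\to\{\top,\bot,\mathit{Error}\}$, and $\langle A\rangle$ is the set of states that it maps to $\top$. Negation swaps $\top$ and $\bot$. The verifier's heuristic selects a set $\mathit{heur}(\varphi,\langle A\rangle)\subseteq\langle A\rangle$, which contains a state below $\varphi$ whenever $\langle A\rangle$ does.

An annotation $\mathcal A$ gives each method a contract and each loop an invariant. In a state $\varphi$, a statement $s$ either fails or *verifies*. In the latter case it has a set $\mathit{sem}_{\mathcal A}(\varphi,s)$ of *outcomes*. The basic statements behave as follows.

| Statement | Fails in $\varphi$ if | Outcomes otherwise |
|---|---|---|
| $\mathbf{skip}$ | never | $\{\varphi\}$ |
| $\mathbf{assume}\ A$ | $A(\varphi)=\mathit{Error}$ | $\{\varphi\}\cap\langle A\rangle$ |
| $\mathbf{assert}\ A$ | $A(\varphi)=\mathit{Error}$ or $\varphi\notin{\uparrow}\langle A\rangle$ | $\{\varphi\}$ |
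| $\mathbf{inhale}\ A$ | $A(\varphi)=\mathit{Error}$ | $\{\varphi\}\oplus\langle A\rangle$ |
| $\mathbf{exhale}\ A$ | $A(\varphi)=\mathit{Error}$ or $\varphi\notin{\uparrow}\langle A\rangle$ | $\{\lvert i\rvert\oplus r : i\in\mathit{heur}(\varphi,\langle A\rangle),\ \varphi=i\oplus r\}$ |
| $\mathbf{var}\ V$ | $V\cap\sigma(\varphi)\ne\varnothing$ | $\{\varphi\}\oplus h(V)$ |
| $\mathbf{havoc}\ V$ | $V\not\subseteq\sigma(\varphi)$ | $\{\varphi\setminus V\}\oplus h(V)$ |

Custom statements, such as assignments, are a parameter of the language. The sequence $s_1;s_2$ runs $s_2$ in every outcome of $s_1$. The non-deterministic conditional, which we write $s_1\mathbin{\Box}s_2$, runs both branches. Each fails if one of these runs fails, and collects their final outcomes otherwise.

The set $\mathit{mod}(s)$ of variables modified by $s$ is syntactic. For a call it consists of the targets, and for a compound statement it is the union over the components. Calls and loops have the following semantics.

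- Let $(P,Q)$ be the contract of $m$, with $\vec x$ and $\vec y$ substituted for its arguments and results. The call $\vec y:=m(\vec x)$ fails in $\varphi$ unless $\vec x\cup\vec y\subseteq\sigma(\varphi)$. Otherwise it behaves like
$$\mathbf{exhale}\ P;\ \mathbf{havoc}\ \vec y;\ \mathbf{inhale}\ Q.$$

- Let $I$ be the invariant of $\mathbf{while}\ (b)\ \{t\}$, and let $V=\mathit{mod}(t)\cap\sigma(\varphi)$. The loop fails in $\varphi$ unless its *check*
$$\mathbf{havoc}\ V;\ \mathbf{inhale}\ I;\ \mathbf{assume}\ b;\ t;\ \mathbf{exhale}\ I$$
verifies in $|\varphi|$. Otherwise it behaves like
$$\mathbf{exhale}\ I;\ \mathbf{havoc}\ V;\ \mathbf{inhale}\ I;\ \mathbf{assume}\ \lnot b.$$

As usual, a method with arguments $\vec x$, results $\vec y$, body $s_m$, and contract $(P,Q)$ *verifies modularly* if its check
$$\mathbf{var}\ \vec x\cup\vec y;\ \mathbf{inhale}\ P;\ s_m;\ \mathbf{exhale}\ Q$$
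verifies in $u$. A program $(s,M)$ consists of an initial statement and a set of methods. It verifies modularly if all methods do and $s$ verifies in $u$.

We call a statement *flat* if it contains neither calls nor loops. The semantics of a flat statement does not depend on $\mathcal A$.

### 4.2 Inlining without Annotations

We fix $M$ and omit it from the notation. Below, $w$ stands for $\mathbf{while}\ (b)\ \{t\}$. At a call, $s_m$ is the body of the *instance* of $m$ for that call, which has the variables of the call as its parameters and has its local variables renamed apart.

**Definition 4.1. Inlining.** For flat $c$, let $\mathit{inl}^k(c)=c$. Inlining distributes over $;$ and $\Box$, and

$$
\begin{aligned}
\mathit{inl}^0(\vec y:=m(\vec x))&=\mathbf{assume}\ \bot\\
\mathit{inl}^{k+1}(\vec y:=m(\vec x))&=\mathit{inl}^k(s_m)\\
\mathit{inl}^0(w)&=\mathbf{assume}\ \lnot b\\
\mathit{inl}^{k+1}(w)&=\big(\mathbf{assume}\ b;\ \mathit{inl}^k(t);\ \mathit{inl}^k(w)\big)\mathbin{\Box}\mathbf{assume}\ \lnot b.
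\end{aligned}
$$

**Definition 4.2. Bounded monotonicity and framing.** Let $c$ be flat and $T\subseteq\Sigma$.

- $\mathit{mono}(T,c)$ means: if $c$ verifies in $\varphi$ and $\varphi\preceq\psi\in{\downarrow}T$, then $c$ verifies in $\psi$ and
$$\mathit{sem}(\psi,c)\subseteq{\uparrow}\mathit{sem}(\varphi,c).$$
- $\mathit{framing}(T,c)$ means: if $c$ verifies in $\varphi$, $\varphi\oplus f\in{\downarrow}T$, and $\sigma(f)\cap\mathit{mod}(c)=\varnothing$, then $c$ verifies in $\varphi\oplus f$ and
$$\mathit{sem}(\varphi\oplus f,c)\subseteq{\uparrow}\big(\mathit{sem}(\varphi,c)\oplus\{f\}\big).$$

The printed definition in [2] leaves the side condition on $\sigma(f)$ to the mechanization. Including it weakens the hypothesis of the theorem, so our proof covers both versions.

**Definition 4.3. Semantic condition.** Let $\mathit{post}(T,c)$ be the set of all outcomes of $c$ from those states of ${\downarrow}T$ in which $c$ verifies. For flat $c$, let $\mathit{SC}^k(T,c)=\mathit{mono}(T,c)$. For the other statements, let

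$$
\begin{aligned}
\mathit{SC}^k(T,t_1\mathbin{\Box}t_2)&=\mathit{SC}^k(T,t_1)\land\mathit{SC}^k(T,t_2)\\
\mathit{SC}^k(T,t_1;t_2)&=\mathit{SC}^k(T,t_1)\land\mathit{SC}^k(\mathit{post}(T,\mathit{inl}^k(t_1)),t_2)\\
\mathit{SC}^0(T,\vec y:=m(\vec x))&=\top\\
\mathit{SC}^{k+1}(T,\vec y:=m(\vec x))&=\mathit{framing}(T,\mathit{inl}^k(s_m))\land\mathit{SC}^k(T,s_m)\\
\mathit{SC}^0(T,w)&=\mathit{mono}(T,\mathbf{assume}\ \lnot b)\\
\mathit{SC}^{k+1}(T,w)&=\mathit{mono}(\Sigma,\mathbf{assume}\ b)\land\mathit{mono}(\Sigma,\mathbf{assume}\ \lnot b)\\
&\quad\land\mathit{framing}(U,\mathit{inl}^k(t))\land\mathit{SC}^k(U,t)\\
&\quad\land\mathit{SC}^k(\mathit{post}(U,\mathit{inl}^k(t)),w),\qquad\text{where }U=T\cap\langle b\rangle.
\end{aligned}
$$

Unfolding $\mathit{SC}^n(\{u\},s)$ yields a finite tree of conditions $\mathit{SC}^k(T,t)$. We call the triples $(k,T,t)$ its *nodes*.

*Well-formedness.* The theorem in [2] assumes a well-formed program and capture-avoiding inlining, without printing these conventions. We need three facts from them, and take *well-formed* to mean that these hold.

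- **(W1)** No statement removes a declared variable.
- **(W2)** If a method verifies modularly, so do its inlined instances.
- **(W3)** Inlining captures no variable: for every node $(k,T,t)$ and $\varphi\in{\downarrow}T$, we have $\sigma(\varphi)\cap\mathit{mod}(\mathit{inl}^k(t))\subseteq\mathit{mod}(t)$.

By (A1)–(A3), (W1) constrains only custom statements. The other two follow from the usual naming discipline.

For (W2), suppose that calls use distinct variables, contracts mention only parameters, and the parameters of the language are invariant under permutations of names. Then each clause of the semantics is invariant too, and the check of an instance is a permuted copy of the check of the method.

For (W3), suppose that methods do not modify their arguments, statements declare only variables that occur in them, and renaming picks unused names. Then $\mathit{inl}^k(t)$ modifies only $\mathit{mod}(t)$ and the names picked while inlining $t$. No state of $T$ declares those names, since $T$ arises from $\{u\}$ by running earlier code. We use (W3) only for the side condition of framing, so it can be dropped for the printed version of that definition.

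*Refinement.* Fix an annotation $\mathcal A$. Let $\mathit{wp}(t,Y)$ be the set of states in which $t$ verifies with all outcomes in $Y$. This set is monotonic in $Y$, and

$$\mathit{wp}(t_1;t_2,Y)=\mathit{wp}(t_1,\mathit{wp}(t_2,Y)),\qquad \mathit{wp}(t_1\mathbin{\Box}t_2,Y)=\mathit{wp}(t_1,Y)\cap\mathit{wp}(t_2,Y).$$

**Definition 4.4. Bounded refinement.** For flat $c$, we write $t\sqsubseteq_T c$ if, for all $Y\subseteq\Sigma$,
$${\downarrow}T\cap{\uparrow}\mathit{wp}(t,Y)\subseteq\mathit{wp}(c,{\uparrow}Y).$$

The definitions of $\mathit{mono}$ and $\mathit{post}$ give directly

$$\mathit{mono}(T,c)\ \Longrightarrow\ c\sqsubseteq_T c,\tag{1}$$

$${\downarrow}T\cap\mathit{wp}(c,Y)\subseteq\mathit{wp}(c,\mathit{post}(T,c)\cap Y).\tag{2}$$

*Fixing the frame.* The first lemma says that declared variables can be added to a substate for free.

**Lemma 4.5. Pure states.** *Let $\chi\preceq\psi$.*

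*(a) If $p\preceq\psi$ is pure, then $p\oplus\psi=\psi$ and $p\oplus\chi\preceq\psi$.*

*(b) If $V\subseteq\sigma(\psi)$ is finite, then $p\oplus\chi\preceq\psi$ for some $p\in h(V)$.*

*Proof.* (a) Write $\psi=p\oplus d$. Then $\psi=p\oplus p\oplus d=p\oplus\psi\succeq p\oplus\chi$.

(b) By (A4) and (A2), each $x\in V$ has a state $p_x\in h(\{x\})$ below $\psi$. Add these to $\chi$ one at a time, using (a). Their sum is pure by commutativity, and declares exactly $V$ by (A1). ∎

For a state $f$ and a finite set $V$ of variables, both clear from the context, define the upward-closed set
$$[A]=\{\psi\in{\uparrow}(\langle A\rangle\oplus\{f\}) : V\subseteq\sigma(\psi)\}.$$
The next lemma reduces the caller's obligation to getting from $[P]$ to $[Q]$. The one after it shows that an inlined body reaches $[Q]$.

**Lemma 4.6. The caller's frame.** *If $\varphi\in\mathit{wp}(\mathbf{exhale}\ P;\mathbf{havoc}\ V;\mathbf{inhale}\ Q,\ Z)$, then there is a state $f$ such that*
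$$\sigma(f)=\sigma(\varphi)\setminus V,\qquad \varphi\in[P],\qquad [Q]\subseteq{\uparrow}Z.$$

*Proof.* Since the exhale verifies, the heuristic selects some $i\in\langle P\rangle$ with $\varphi=i\oplus r$. Thus $\rho=|i|\oplus r$ is an outcome of the exhale. We have $\sigma(\rho)=\sigma(\varphi)$, and this set includes $V$ because the havoc verifies in $\rho$.

Let $f=\rho\setminus V$, so that $\sigma(f)=\sigma(\varphi)\setminus V$. By Lemma 4.5(a), $\varphi=i\oplus|i|\oplus r\succeq i\oplus f$. Hence $\varphi\in[P]$.

If $\psi\in[Q]$, then Lemma 4.5(b) gives $f\oplus p\oplus q\preceq\psi$ with $p\in h(V)$ and $q\in\langle Q\rangle$. This sum is an outcome of $\mathbf{havoc}\ V;\mathbf{inhale}\ Q$ from $\rho$, so it lies in $Z$. ∎

**Lemma 4.7. Inlined bodies.** *Suppose that $t\sqsubseteq_T c$, $\mathit{framing}(T,c)$, and $\sigma(f)\cap\mathit{mod}(c)=\varnothing$. If $t;\mathbf{exhale}\ Q$ verifies in $a$, $a\oplus f\preceq\psi\in{\downarrow}T$, and $V\subseteq\sigma(\psi)$, then $\psi\in\mathit{wp}(c,[Q])$.*

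*Proof.* Write $\psi=(a\oplus e)\oplus f$. Since $\mathbf{exhale}\ Q$ verifies only in ${\uparrow}\langle Q\rangle$, we have $a\in\mathit{wp}(t,{\uparrow}\langle Q\rangle)$. Since $a\oplus e\in{\downarrow}T$, refinement gives $a\oplus e\in\mathit{wp}(c,{\uparrow}\langle Q\rangle)$. By framing, $c$ verifies in $\psi$, with all outcomes in ${\uparrow}(\langle Q\rangle\oplus\{f\})$. These outcomes declare $V$ by (W1). ∎

**Theorem 4.8. Verification-preserving inlining.** *Let $(s,M)$ be a well-formed program that satisfies $\mathit{SC}^n(\{u\},s)$. If $(s,M)$ verifies modularly w.r.t. some annotation $\mathcal A$, then $\mathit{inl}^n(s)$ verifies in $u$.*

*Proof.* We show $t\sqsubseteq_T\mathit{inl}^k(t)$ for every node $(k,T,t)$, by induction on the tree of nodes. The theorem is the case of the root with $Y=\Sigma$, since $u\in\mathit{wp}(s,\Sigma)$.

**Flat statements, conditionals, and sequences.** The flat case is (1). For a conditional, intersect the inclusions for the two branches. For a sequence, let $c_1$ and $c_2$ be the inlined versions of $t_1$ and $t_2$. The two induction hypotheses and (2) give

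$$
\begin{aligned}
{\downarrow}T\cap{\uparrow}\mathit{wp}(t_1,\mathit{wp}(t_2,Y))
&\subseteq\mathit{wp}\big(c_1,\ \mathit{post}(T,c_1)\cap{\uparrow}\mathit{wp}(t_2,Y)\big)\\
&\subseteq\mathit{wp}(c_1,\mathit{wp}(c_2,{\uparrow}Y)).
\end{aligned}
$$

**Calls.** If $k=0$, the inlined statement always verifies and has no outcomes. So let $k>0$, $\varphi\in\mathit{wp}(\vec y:=m(\vec x),Y)$, and $\varphi\preceq\psi\in{\downarrow}T$. Take $f$ from Lemma 4.6, with $V=\vec y$ and $Z=Y$. By (W3), the inlined call modifies no variable of $f$.

The state $\psi$ lies in $[P]$ and declares $\vec x\cup\vec y$. By Lemma 4.5(b), $a\oplus f\preceq\psi$ for some $a\in h(\vec x\cup\vec y)\oplus\langle P\rangle$. The check of the instance reaches its body in the state $a$, so $s_m;\mathbf{exhale}\ Q$ verifies in $a$ by (W2). The induction hypothesis for $s_m$ and Lemma 4.7 give $\psi\in\mathit{wp}(\mathit{inl}^{k-1}(s_m),[Q])$. This suffices, since $[Q]\subseteq{\uparrow}Y$.

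**Loops.** Let $w=\mathbf{while}\ (b)\ \{t\}$ have invariant $I$, and let $\varphi\in\mathit{wp}(w,Y)$ and $\varphi\preceq\psi\in{\downarrow}T$. Take $f$ from Lemma 4.6, with $P=Q=I$, $V=\mathit{mod}(t)\cap\sigma(\varphi)$, and $Z=\mathit{wp}(\mathbf{assume}\ \lnot b,Y)$. By (W3), no part of $\mathit{inl}^k(w)$ modifies a variable of $f$.

Let $g=|\varphi|\setminus V$. This state is pure and $\sigma(g)=\sigma(f)$. Both $g$ and $f$ lie below $\varphi$, so $g\oplus f$ is defined by Lemma 4.5(a). Hence $g\preceq f$ by (A5).

Let $(j,T_j,w)$, for $j=k,\dots,0$, be the successive nodes of this loop, starting from $T_k=T$. Since $\psi\in[I]$, it suffices to show, by induction on $j$, that

$${\downarrow}T_j\cap[I]\subseteq\mathit{wp}(\mathit{inl}^j(w),{\uparrow}Y).\tag{3}$$

Let $\chi\in[I]$ and $\chi\preceq\tau\in T_j$. For every $j$, the semantic condition implies $\mathit{mono}(T_j,\mathbf{assume}\ \lnot b)$. Since $[I]\subseteq{\uparrow}Z$, (1) gives $\chi\in\mathit{wp}(\mathbf{assume}\ \lnot b,{\uparrow}Y)$. This settles $j=0$, and the exit branch for $j>0$.

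It remains to treat the branch that iterates, for $j>0$. As $g\preceq f\preceq\chi$, the two parts of Lemma 4.5 give $a\oplus f\preceq\chi$ for some $a\in\{g\}\oplus h(V)\oplus\langle I\rangle$. The check of the loop, run from $|\varphi|$, reaches its guard in the state $a$. So $\mathbf{assume}\ b;\ t;\ \mathbf{exhale}\ I$ verifies in $a$.

The guard has the value $b(a)$ in every state above $a$, including $\chi$ and $\tau$. Indeed, $\mathbf{assume}\ b$ and $\mathbf{assume}\ \lnot b$ verify in $a$ and are monotonic on $\Sigma$. So both verify in the larger state, and the one that has an outcome there also has one in $a$.

If this value is $\bot$, the branch verifies in $\chi$ without outcomes. If it is $\top$, then $t;\mathbf{exhale}\ I$ verifies in $a$, and $\chi\in{\downarrow}U$ for $U=T_j\cap\langle b\rangle$. The induction hypothesis for the node $(j-1,U,t)$, Lemma 4.7, and (2) give
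$$\chi\in\mathit{wp}\big(\mathit{inl}^{j-1}(t),\ T_{j-1}\cap[I]\big).$$
Now (3) for $j-1$ handles the rest of the branch. ∎

By contraposition, if the semantic condition holds and the inlined program fails, then no annotation makes the original program verify.

### 4.3 Inlining with Partial Annotations

A partial annotation $\mathcal A$ is checked in [2] by inserting assertions before inlining. These have the form $\mathbf{assert}\ R*\mathsf{true}$. The assertion $R*\mathsf{true}$ evaluates to $\top$ on ${\uparrow}\langle R\rangle$, so the statement acts as $\mathbf{skip}$ on that set.

**Definition 4.9. Asserting an annotation.** The program $(s_{\mathcal A},M_{\mathcal A})$ arises from $(s,M)$ by inserting $\mathbf{assert}\ R*\mathsf{true}$ before and after each call, method body, loop, and loop body. For calls and method bodies, $R$ is the precondition in $\mathcal A$ (before) or the postcondition (after). For loops and their bodies, it is the invariant.

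An annotation $\mathcal B$ is *more complete* than $\mathcal A$ if $\langle R'\rangle\subseteq{\uparrow}\langle R\rangle$ for each assertion $R$ of $\mathcal A$ and its counterpart $R'$ in $\mathcal B$, with the same variables substituted in both. This covers logical strengthening as well as adding separating conjuncts.

Well-formedness now refers to the program that is inlined, $(s_{\mathcal A},M_{\mathcal A})$. Inserting assertions does not affect the naming discipline of Sect. 4.2.

**Theorem 4.10. Verification-preserving inlining with partial annotations.** *Let $(s_{\mathcal A},M_{\mathcal A})$ be well-formed and satisfy the semantic condition for bound $n$. If $(s,M)$ verifies modularly w.r.t. some $\mathcal B$ that is more complete than $\mathcal A$, then $(s_{\mathcal A},M_{\mathcal A})$ inlined with bound $n$ verifies in $u$.*

*Proof.* By Theorem 4.8, it suffices to show that $(s_{\mathcal A},M_{\mathcal A})$ verifies modularly w.r.t. $\mathcal B$. Consider the successful verification of $(s,M)$ w.r.t. $\mathcal B$, and a state that it reaches at a point where an assertion for $R$ is inserted.

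- Before a call or loop, or at the end of a body, the verifier successfully exhales $R'$ in this state.
- After a call or loop, or at the start of a body, the state is an outcome of inhaling $R'$, possibly followed by assuming a guard.

In both cases the state lies in ${\uparrow}\langle R'\rangle\subseteq{\uparrow}\langle R\rangle$, so the inserted statement acts as $\mathbf{skip}$. Assertions modify no variables, so each loop havocs the same variables as before. Hence the initial statement and all checks pass through the same states and still verify. ∎

## 5 Related Work

Both theorems and the semantic condition are due to Dardinier, Parthasarathy, and Müller [2], and we know of no other proof. Our argument keeps two elements of their sketch: Def. 4.4 restates their invariant as a single inclusion, and framing stands in for the frame rule at inlined bodies.

The simplification lies in how the invariant is established. With a fixed frame, calls and loops share Lemmas 4.6 and 4.7. We need no lemma that framing implies monotonicity, or that either property is closed under composition. Given (A1)–(A5), we also make no use of five axioms of their state model: finiteness of the set of pure substates, unique decomposition, cancellativity, positivity, and compatibility of disjoint stores.

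For partial annotations, they build a second program $(s_{\mathcal B},M_{\mathcal B})$, verify it modularly, transfer the semantic condition to it, and transfer the conclusion back between the two inlined programs. Theorem 4.10 needs neither the second program nor the transfers. These comparisons refer to the published text of [2]. We have not examined its Isabelle scripts, and our own proof is not mechanized.

Our tools are classical: weakest preconditions [4], loop invariants [5], and upward-closed assertions as in intuitionistic SL [6, 8]. Yang and O'Hearn [9] derive the frame rule from safety monotonicity and the frame property. Lemmas 4.6 and 4.7 are a bounded form of the principle that a correct implementation refines its specification statement [7], which appears in SL as the best local action of Calcagno, O'Hearn, and Yang [1].

The closest later work is by Dardinier et al. [3], who justify the exhale–havoc–inhale pattern once for all source logics that have frame and consequence rules. Lemma 4.6 plays a similar role here. Their semantics resolves the choice in an exhale angelically, and their conclusion is a proof in the source logic. Here the conclusion is that a verifier with a fixed heuristic succeeds on the inlined program, and the frame rule is available only for entire bodies and only below a bound.

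## 6 Conclusion

We gave a short, self-contained proof that the semantic condition of [2] makes inlining verification-preserving, with and without partial annotations. A successful modular verification supplies a frame at every call and loop. Once that frame is held fixed and the surplus is passed to the body, a call takes one application of the frame rule and a loop takes an ordinary invariant argument.

## References

[1] C. Calcagno, P. W. O'Hearn, and H. Yang. Local Action and Abstract Separation Logic. *LICS*, 2007.

[2] T. Dardinier, G. Parthasarathy, and P. Müller. Verification-Preserving Inlining in Automatic Separation Logic Verifiers. *Proc. ACM Program. Lang.* 7 (OOPSLA1), 2023. Extended version: arXiv:2208.10456.

[3] T. Dardinier, M. Sammler, G. Parthasarathy, A. J. Summers, and P. Müller. Formal Foundations for Translational Separation Logic Verifiers. *Proc. ACM Program. Lang.* 9 (POPL), 2025. Extended version: arXiv:2407.20002.

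[4] E. W. Dijkstra. Guarded Commands, Nondeterminacy and Formal Derivation of Programs. *Commun. ACM* 18(8), 1975.

[5] C. A. R. Hoare. An Axiomatic Basis for Computer Programming. *Commun. ACM* 12(10), 1969.

[6] S. Ishtiaq and P. W. O'Hearn. BI as an Assertion Language for Mutable Data Structures. *POPL*, 2001.

[7] C. Morgan. The Specification Statement. *ACM Trans. Program. Lang. Syst.* 10(3), 1988.

[8] J. C. Reynolds. Intuitionistic Reasoning about Shared Mutable Data Structure. In *Millennial Perspectives in Computer Science*, 2000.

[9] H. Yang and P. W. O'Hearn. A Semantic Basis for Local Reasoning. *FoSSaCS*, 2002.
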